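\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\title{Well-posedness of the stochastic Navier--Stokes equation on moving domains without boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

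\begin{document}
\maketitle

\noindent\textbf{Abstract:}
We prove that the two-dimensional stochastic Navier--Stokes equation with multiplicative noise is well posed in $L^2$ on every open subset of space-time that is invariant under the backward flow of a Lipschitz velocity field. Nothing is assumed about the boundary or the topology. Arbitrary open sets carried by Lipschitz flows are covered, as is a ball striking a wall. The proof rests on an It\^o formula valid in every dimension, which also yields weak--strong uniqueness in dimension three. The pressure is handled by solving the divergence equation in $H^1$ under a pointwise constraint. Uniqueness can fail if the velocity field is only of class $W^{1,p}$ for all finite $p$.

\tableofcontents

\section{Introduction}

We study the stochastic Navier--Stokes equation in a prescribed family of open sets $\{\cO_t\}_{t\in[0,T]}$:
\begin{equation}\label{ns}
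\begin{cases}
du+[(u\cdot\nabla)u+\nabla p]\,dt=\Delta u\,dt+\sum_{k\ge1}\sigma_k(t,u)\,d\beta^k,&(t,x)\in\cD,\\
\dv u=0,&(t,x)\in\cD,\\
u=b,&x\in\partial\cO_t,\\
u(0)=u_0,&x\in\cO_0.
\end{cases}
\end{equation}
Here $\cD=\bigcup_t\{t\}\times\cO_t$, the unknowns are the velocity $u$ and the pressure $p$, and the $\beta^k$ are independent Brownian motions. The field $b$ is given. When it is the velocity of the wall, the third line is the no-slip condition.

On a fixed planar domain, finite-energy solutions exist and are unique whatever the domain looks like. For the deterministic equation on moving domains, existence is known in comparable generality. Fujita and Sauer \cite{FS} treated smooth motions, and Neustupa \cite{N} removed all smoothness assumptions. The uniqueness theorems known to us, on the other hand, flatten $\cD$ by a smooth change of variables. See Inoue and Wakimoto \cite{IW}, Miyakawa and Teramoto \cite{MT}, Saal \cite{S}, and Djurdjevac, Gr\"aser and Herbert \cite{DGH}.

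Less is known in the stochastic case. Wang, Zhai and Zhang \cite{WZZ} considered additive noise. For multiplicative noise, Chen, Pan and Zhang \cite{CPZ} proved well-posedness for $H^1$ data, with $b=0$, when a bounded planar $C^3$ domain is moved by volume-preserving maps of class $C^{2,3}_{t,x}$. They point out that their variational framework does not give uniqueness of finite-energy solutions, because the equation is nonlocal. Equations without pressure do not have this difficulty. For the stochastic heat equation see Ren and Zhang \cite{RZ}. For deterministic parabolic problems under monotonicity, Lipschitz or one-sided conditions on the motion see \cite{GS,CNO,SSSS}.

The obstruction is easy to describe. To compare a solution at two times, one must move a divergence-free $H^1$ field from one domain to another by a map $Y$. Composition with $Y$ preserves $H^1$ but destroys the constraint. The Piola transformation preserves the constraint but multiplies by a matrix built from $\nabla Y$, and so loses a derivative. For a merely Lipschitz map it does not act on $H^1$ at all. The same loss affects stochastic fluid--structure interaction \cite{BMM}. Nor can the divergence be repaired by a Bogovski\u\i\ operator, which a general open set does not possess.

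We remove this obstruction. Our only geometric hypothesis is that \emph{the fluid region spreads no faster than the flow of some Lipschitz velocity field}. Under it, \eqref{ns} has exactly one finite-energy solution in two dimensions. The sets $\cO_t$ may be unbounded, fractal or infinitely connected, and their topology may change. Under the time-reversed hypothesis, exactly one solution satisfies the energy inequality. Under both, the energy equality holds, and Serrin's weak--strong uniqueness holds in three dimensions. The Lipschitz class is optimal on the Sobolev and H\"older scales.

The main step is Theorem \ref{thm:div}: if $|F|\le W$ with $W\in H^1$, and $\dv F\in L^2$, then there is a field $z$ with
\[
\dv z=\dv F,\qquad |z|\le CW,\qquad \|\nabla z\|_{L^2}\le C\big(\|\dv F\|_{L^2}+\|\nabla W\|_{L^2}\big).
\]
The constant depends only on the dimension. Since $z$ vanishes wherever $W$ does, boundary conditions are respected on every open set at once. In the plane, with $W$ a multiple of a cut-off function, one recovers the theorem of Bourgain and Brezis \cite{BB1} on bounded $H^1$ solutions of the divergence equation. See \cite{BMPR} for recent work on smooth domains, and \cite{DMRT} for weighted estimates on arbitrary ones. Our proof combines the approximation scheme of \cite{BB2} with an analysis of the level sets of minimizers of a weighted Rudin--Osher--Fatemi functional \cite{ROF}.

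We apply this theorem to the difference between composition and the Piola transformation. This transports divergence-free $H^1$ fields along any Lipschitz flow, with no loss of regularity and no enlargement of the transported support. The It\^o formula then follows by the partition method of Krylov and Rozovskii \cite{KR}. The equation itself is never transformed.

Section 2 contains the geometric conditions and Section 3 the main results. The divergence equation is solved in Section 4. Section 5 proves the It\^o formula and weak--strong uniqueness, Section 6 proves well-posedness, and Section 7 gives the counterexample. The Appendix contains the approximation lemma.

\medskip
We adopt the following conventions.

(i) $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2$, $\|\cdot\|_r$ is the norm of $L^r$, and $\langle\cdot,\cdot\rangle$ is the pairing of $H^{-1}$ with $H^1$. Spaces are taken over $\R^d$, $d\ge2$, unless stated otherwise.

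(ii) For a sequence $G=(G_k)$ we write $\|G\|^2=\sum_k\|G_k\|^2$ and $G\,d\beta=\sum_kG_k\,d\beta^k$. Processes live on a fixed filtered probability space satisfying the usual conditions, and are identified if they agree $dt\otimes\mathbb P$-a.e.

(iii) The constant $C$ may vary from one occurrence to the next.

\section{Preliminaries}

Let $\cD$ be a relatively open subset of $[0,T]\times\R^d$, with slices $\cO_t$. A \emph{Lipschitz velocity} is a Borel vector field $\xi$ on $[0,T]\times\R^d$, Lipschitz in space for a.e.\ $t$, such that
\[
\int_0^T\big(\|\xi(t)\|_\infty^2+\|\nabla\xi(t)\|_\infty\big)\,dt<\infty .
\]
It need not be divergence-free. Let $X_{t,s}(x)$ be the position at time $t$ of its trajectory through $x$ at time $s$. We consider a backward and a forward condition.
\begin{itemize}
\item[\bf(B)] For some Lipschitz velocity, $X_{s,t}(\cO_t)\subset\cO_s$ whenever $s\le t$.
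\item[\bf(F)] For some Lipschitz velocity, $X_{t,s}(\cO_s)\subset\cO_t$ whenever $s\le t$.
\end{itemize}
When both are assumed, the two velocities may differ.

\begin{remark}
Here are four examples, with $\chi(s)=\min(s_+,1)$.

(a) If $\cO_0$ is any open set and $\cO_t=X_{t,0}(\cO_0)$, both conditions hold. This includes the domains of \cite{CPZ}.

(b) Decreasing families satisfy (B), and increasing families satisfy (F), with $\xi=0$.

(c) Let $\cO_t=\{0<x_d<\eta(t,x')\}$, where $\eta>1$ is continuous and $|\partial_t\eta|\le a(t)$ with $a\in L^2(0,T)$. Both conditions hold, with $\xi=\pm a(t)\chi(x_d)e_d$.

(d) Let $\cO_t=\{x_d>0,\ |x-h(t)e_d|>1\}$, where $h\in H^1(0,T)$ is nonincreasing and $h\ge1$. Then (B) holds with $\xi=\dot h(t)\chi(x_d)e_d$, because $|x-h(t)e_d|$ does not increase along trajectories. The ball may hit the wall.
\end{remark}

Let $C^\infty_{c,\sigma}(\cO)$ be the space of smooth divergence-free fields with compact support in $\cO$. Let $H_t$ and $V_t$ be the closures of $C^\infty_{c,\sigma}(\cO_t)$ in $L^2$ and in $H^1$. The energy space and its seminorms are
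\begin{gather*}
\cE=\{v\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1):\ v(t)\in V_t\text{ for a.e. }t\},\\
\|v\|_{\cE_t}^2=\operatorname*{ess\,sup}_{s<t}\|v(s)\|^2+\int_0^t\|\nabla v\|^2ds .
\end{gather*}

Let $y\in L^\infty(0,T;L^2)$, $f\in L^1(0,T;H^{-1})$ and $y_0\in L^2$. We write \emph{$y'=f$ in $\cD$, $y(0)=y_0$} if
\[
(y_0,\varphi(0))+\int_0^T\big[(y,\partial_t\varphi)+\langle f,\varphi\rangle\big]dt=0
\]
for all smooth divergence-free $\varphi$ with compact support in $\cD\cap\{t<T\}$. In that case
\begin{equation}\label{test}
(y(t),\varphi(t))-(y(s),\varphi(s))=\int_s^t\big[(y,\partial_\tau\varphi)+\langle f,\varphi\rangle\big]d\tau
\end{equation}
whenever $s<t<T$ are Lebesgue points of $y$ (or $s=0$), and $\varphi\in W^{1,1}(s,t;L^2)\cap L^\infty(s,t;H^1)$ is divergence-free and vanishes outside a compact subset of $\cD$. For smooth $\varphi$ this follows by cutting off in time. In general, extend $\varphi$ slightly beyond $[s,t]$ by its endpoint values and mollify.

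For processes, \emph{$dv=f\,dt+G\,d\beta$ in $\cD$, $v(0)=v_0$} means that $y=v-\int_0^\cdot G\,d\beta$ almost surely satisfies $y'=f$ in $\cD$, $y(0)=v_0$. By It\^o's product rule, this is the usual weak formulation.

\section{Statement of the main results}

We assume that $b\in L^2(0,T;H^1)$ is divergence-free, that $\partial_tb\in L^2(0,T;H^{-1})$, and that $u_0-b(0)\in H_0$. The maps $\sigma_k:[0,T]\times L^2\to L^2$ are Borel, $\sigma_k(t,u)\in H_t$, and for some $\ell\in L^1(0,T)$,
\begin{equation}\label{noise}
\|\sigma(t,u)-\sigma(t,\tilde u)\|^2\le\ell(t)\|u-\tilde u\|^2,\qquad \|\sigma(t,0)\|^2\le\ell(t).
\end{equation}

\begin{definition}\label{def}
A \emph{weak solution} of \eqref{ns} is a progressively measurable $L^2$-valued process $u$ such that $u-b\in\cE$ almost surely and
\[
du=[\Delta u-(u\cdot\nabla)u]\,dt+\sigma(t,u)\,d\beta\quad\text{in }\cD,\qquad u(0)=u_0 .
\]
\end{definition}

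With $v=u-b$ and $f_0=\Delta b-\partial_tb$, the \emph{energy inequality} reads, for a.e.\ $(t,\omega)$,
\begin{equation}\label{energy}
\begin{split}
\|v(t)\|^2+2\int_0^t\|\nabla v\|^2ds\le{}&\|u_0-b(0)\|^2+2\int_0^t\big[((u\cdot\nabla)v,b)+\langle f_0,v\rangle\big]ds\\
&+\int_0^t\|\sigma(s,u)\|^2ds+2\int_0^t(v,\sigma(s,u)\,d\beta).
\end{split}
\end{equation}

\begin{theorem}\label{thm:main}
Let $d=2$.
\begin{itemize}
\item[(i)] Under {\rm(B)}, equation \eqref{ns} has exactly one weak solution. It satisfies \eqref{energy}.
\item[(ii)] Under {\rm(F)}, exactly one weak solution satisfies \eqref{energy}. It does so with equality.
\item[(iii)] Under {\rm(B)} and {\rm(F)}, the unique weak solution satisfies \eqref{energy} with equality and has a version with paths in $C([0,T];L^2)$.
\end{itemize}
In each case $\E\|u-b\|_{\cE_T}^2<\infty$.
\end{theorem}

The theorem rests on the following It\^o formula.

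\begin{theorem}\label{thm:ito}
Let $d\ge2$ and $v_0\in H_0$. Let $v,f,G$ be progressively measurable and suppose that, almost surely, $v\in\cE$, $f\in L^2(0,T;H^{-1})$, $G_k(t)\in H_t$ and $\int_0^T\|G\|^2dt<\infty$. If $dv=f\,dt+G\,d\beta$ in $\cD$, $v(0)=v_0$, then the defect
\[
D(t)=\|v(t)\|^2-\|v_0\|^2-\int_0^t\big[2\langle f,v\rangle+\|G\|^2\big]ds-2\int_0^t(v,G\,d\beta)
\]
satisfies $D\le0$ a.e.\ under {\rm(B)}, and $D\ge0$ a.e.\ under {\rm(F)}.
\end{theorem}

\begin{theorem}\label{thm:3d}
Let $d=3$, $b=0$, $\sigma=0$, and assume {\rm(B)} and {\rm(F)}. Let $u,U$ be weak solutions with the same initial value. Suppose that $u$ satisfies \eqref{energy} and that $U\in L^q(0,T;L^r)$, where $2/q+3/r=1$ and $3<r\le6$. Then $u=U$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $d=2$ and $T=1$. There are an open set $\cO_0$, a bounded field $\xi$ with $\nabla\xi\in L^\infty(0,1;L^p_{\rm loc})$ for all $p<\infty$, and homeomorphisms $X_t$ of $\R^2$ with $\partial_tX_t=\xi(t,X_t)$, $X_0=\mathrm{id}$, with the following property. On $\cO_t=X_t(\cO_0)$, equation \eqref{ns} with $u_0=b=0$ and $\sigma=0$ has infinitely many weak solutions.
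\end{theorem}

\begin{remark}
The nonzero solutions in Theorem \ref{thm:sharp} violate the energy inequality. Thus both assertions of Theorem \ref{thm:main}(i) fail just below the Lipschitz class. Throughout the paper the motion is prescribed and deterministic, and no $H^2$ regularity of solutions is claimed. In the setting of \cite{CPZ}, the strong solution found there is a weak solution, hence the only one.
\end{remark}

\section{The divergence equation with a pointwise majorant}

In this section, constants depend only on $d$ unless indicated.

\begin{theorem}\label{thm:div}
Let $W\in H^1(\R^d)$ be nonnegative with compact support. Let $F$ be a measurable vector field with $|F|\le W$ and $\dv F\in L^2$. Then there is a field $z\in H^1$ such that
\[
\dv z=\dv F,\qquad |z|\le CW\ \text{a.e.},\qquad \|\nabla z\|\le C(\|\dv F\|+\|\nabla W\|).
\]
\end{theorem}

Until the last paragraph of the section we work on $\T=\R^d/\mathbb Z^d$, with $W$ smooth and strictly positive. We construct two kinds of test fields and then combine them by duality.

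We use the Sobolev and Poincar\'e inequalities and the coarea formula in $BV$. We also use that a set $E$ of finite perimeter has density $1/2$ at every point of its reduced boundary $\partial^*E$, on which $|D\one_E|$ is concentrated. See \cite[Chapter 3]{AFP}. Mollification of $\Phi$ shows that
\begin{equation}\label{pair}
|(q,\dv\Phi)|\le\int\Lambda\,|Dq|
\end{equation}
if $q\in BV\cap L^2$, $\Lambda$ is continuous, $|\Phi|\le\Lambda$ and $\dv\Phi\in L^2$.

\subsection{Approximate solutions}

\begin{lemma}\label{lem:approx}
Let $|F|\le W$ and $g=\dv F\in L^2$. For each integer $R\ge1$ there is $z\in H^1$ with
\[
|z|\le CRW,\quad \|\dv z-g\|\le C2^{-R/5}\|g\|+CR\|\nabla W\|,\quad \|\nabla z\|\le C_R(\|g\|+\|\nabla W\|).
\]
\end{lemma}

\begin{proof}
Choose $\eta\in C_c^\infty(1/2,2)$ with $\sum_{k\in\mathbb Z}\eta(2^{-k}s)=1$ for $s>0$, and $\tilde\eta\in C_c^\infty(1/4,4)$ equal to $1$ on $[1/2,2]$. Put
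\[
F^k=\eta(2^{-k}W)F,\qquad g^k=\dv F^k,\qquad \chi_k=\tilde\eta(2^{-k}W).
\]
Finitely many of these are nonzero. We have $\chi_kg^k=g^k$, $\sum_kg^k=g$ and $\sum_k\|g^k\|^2\le C(\|g\|^2+\|\nabla W\|^2)$.

Since $|F^k|\le2^{k+1}$, the Littlewood--Paley pieces of $y^k=\nabla\Delta^{-1}\dv F^k$ are bounded by $C2^k$. Also $\dv y^k=g^k$ and $\|\nabla y^k\|=\|g^k\|$. For each $i$, apply Lemma \ref{lem:BB}, in the direction $x_i$, to the $i$-th component of $y^k/(C2^k)$. This yields fields $z^k$ with
\[
|z^k|\le CR2^k,\qquad\|\dv z^k-g^k\|\le C2^{-R/5}\|g^k\|,\qquad\|\nabla z^k\|\le C_R\|g^k\|.
\]
Set $z=\sum_k\chi_kz^k$. Then
\[
\dv z-g=\sum_k\chi_k(\dv z^k-g^k)+\sum_k\nabla\chi_k\cdot z^k .
\]
The supports of the $\chi_k$ have bounded overlap, $W$ is comparable to $2^k$ on $\supp\chi_k$, and $|\nabla\chi_k||z^k|\le CR|\nabla W|$. The three estimates follow.
\end{proof}

\subsection{Sobolev fields transversal to level sets}

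If $F$ attains equality in \eqref{pair}, it is normal to the level sets of $q$ in a weak sense. We now replace it by an $H^1$ field that is still transversal to them on average. Steps 3 and 4 below are weighted variants of De Giorgi's density and excess estimates.

\begin{lemma}\label{lem:trans}
Let $|F|\le W$, $g=\dv F\in L^\infty$ and $q\in BV\cap L^\infty$, with $-(q,g)=\int W|Dq|$. Then there is a Lipschitz field $z$ such that
\[
|z|\le W,\qquad\|\nabla z\|\le C(\|g\|+\|W\|_{H^1}),\qquad-(q,\dv z)\ge\frac12\int W|Dq| .
\]
\end{lemma}

\begin{proof}
We use two parameters $\lambda,\eps\in(0,1/4)$, to be fixed at the end in terms of $d$. Constants within the proof do not depend on them.

\emph{Step 1. Construction of $z$.}
Let $\mathcal M$ be the uncentred maximal operator and $A\ge1$ its norm on $L^2(\T)$. Following Rubio de Francia, set $\Gamma=\sum_{k\ge0}(2A)^{-k}\mathcal M^k(|g|+|\nabla W|+W)$. This function is bounded, and
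\[
|g|+|\nabla W|+W\le\Gamma,\qquad\mathcal M\Gamma\le C\Gamma,\qquad\|\Gamma\|\le C(\|g\|+\|W\|_{H^1}).
\]
Call a ball $B$ of radius $r$ \emph{quiet} if $r\int_B\Gamma\le\eps\int_BW$. Write $W_B$ for the mean of $W$ on $B$. On a quiet ball, the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{quiet}
\|W-W_B\|_{L^1(B)}+r\|W-W_B\|_{L^{d/(d-1)}(B)}\le C\eps W_Br^d .
\end{equation}
For $j\ge0$ put
\[
r_j=2^{-j-5},\qquad A_j=\{x:B(x,8r_j)\text{ is not quiet}\},\qquad U_j=\{\dist(\cdot,A_j)<3r_j\}.
\]
Then $A_0=\T$, and $A_j$ is empty for large $j$. Every $x\in U_j$ lies in a ball $B$ of radius $8r_j$ that is not quiet. Hence
$W(x)\le W_B+Cr_j\mathcal M(|\nabla W|)(x)\le Cr_j\Gamma(x)/\eps$.
Summing a geometric series, we obtain
\begin{equation}\label{hardy}
W\sum_jr_j^{-1}\one_{U_j}\le C\Gamma/\eps .
\end{equation}

Let $\rho_s$ be an even nonnegative mollifier supported in $B(0,s)$. Define
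\begin{gather*}
\omega_j=\big(1-\dist(\cdot,A_j)/r_j\big)_+,\qquad \pi_j=\omega_j\prod_{k>j}(1-\omega_k),\\
n_j=\rho_{\lambda r_j}*(F/W),\qquad n=\sum_j\pi_jn_j,\qquad z=Wn .
\end{gather*}
Since $\omega_0=1$, we have $\sum_j\pi_j=1$, so $|z|\le W$. The field $n$ is the final term of the recursion $n^{(0)}=n_0$, $n^{(j)}=(1-\omega_j)n^{(j-1)}+\omega_jn_j$. Therefore $|\nabla n|\le C\lambda^{-1}\sum_jr_j^{-1}\one_{U_j}$, and \eqref{hardy} gives $|\nabla z|\le C\Gamma/(\lambda\eps)$. Only the last inequality of the lemma remains to be proved.

\emph{Step 2. Reduction to one level set.}
By the coarea formula, \eqref{pair} and the hypothesis, almost every set $E=\{q>s\}$ has finite perimeter and satisfies $-\int_Eg=\int W\,d\mu$. Here $\mu=|D\one_E|$, and we write $D\one_E=\nu\mu$. Fix such a set. If $\phi$ is smooth and $0\le\phi\le1$, apply \eqref{pair} to $\phi F$ and $(1-\phi)F$. The two inequalities add up to an equality, so
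\begin{equation}\label{calib}
\int\phi W\,d\mu=-\int_E\dv(\phi F)=\int_{\T\setminus E}\dv(\phi F).
\end{equation}
By the coarea formula again, it suffices to show that
\begin{equation}\label{goal}
\sum_j\int\pi_jW(1-n_j\cdot\nu)\,d\mu\le\frac12\int W\,d\mu .
\end{equation}

For each $j$, choose a maximal $r_j$-separated subset of $\partial^*E\cap\{\pi_j>0\}$. Let $\mathcal B_j$ be the family of balls of radius $r_j$ centred at its points. These balls cover $\partial^*E\cap\{\pi_j>0\}$ with bounded overlap.

In Steps 3--5 we fix $B=B(x,r)\in\mathcal B_j$ and write $\overline W=W_{4B}$. Since $\pi_j(x)>0$, we have $x\notin A_k$ for all $k>j$. Thus \emph{all the balls $B(x,2^{2-i}r)$, $i\ge0$, are quiet}.

\emph{Step 3. Density.}
Let $B_s=B(x,s)$ be one of these quiet balls, and put $\theta(s)=|E\cap B_s|/|B_s|$. Take a standard cut-off $\phi$ between $B_{s/2}$ and $B_s$. By \eqref{calib} and \eqref{quiet},
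\begin{equation}\label{cacc}
|D(\phi W\one_E)|(\T)\le2\int_EW|\nabla\phi|+\int_{B_s}\Gamma\le CW_{B_s}s^{d-1}(\theta(s)+\eps).
\end{equation}
The Sobolev inequality and \eqref{quiet} now give
\[
\theta(s/2)^{1-1/d}\le C_1(\theta(s)+\eps).
\]
Fix $\theta_0\in(0,1/2)$ with $2C_1\theta_0\le\theta_0^{1-1/d}$, and require $\eps\le\theta_0$. If $\theta(r)\le\theta_0$, then $\theta(2^{-i}r)\le\theta_0$ for all $i$. This is impossible, because $x\in\partial^*E$. The same argument applies to the complement of $E$. Hence
\begin{equation}\label{dens}
\theta_0\le\theta(r)\le1-\theta_0 .
\end{equation}

\emph{Step 4. The field $n_j$ is almost normal.}
We claim that
\begin{equation}\label{tilt}
\int_BW(1-n_j\cdot\nu)\,d\mu\le C(\lambda+\eps\lambda^{-d-1})\overline Wr^{d-1}.
\end{equation}
Let $\phi$ be a standard cut-off between $B$ and $2B$, and put $h=W\one_E\nabla\phi$. By \eqref{calib}, the left side of \eqref{tilt} is at most
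\[
-\int_E\dv\big(\phi(F-Wn_j)\big)=\int_E\phi(n_j\cdot\nabla W-g)+\int_E\phi W\dv n_j-\int(h-\rho_{\lambda r}*h)\cdot\frac FW .
\]
The first term is at most $\int_{2B}\Gamma\le C\eps\overline Wr^{d-1}$. For the second, note that
\[
\overline W\dv n_j=\rho_{\lambda r}*g+\dv\big[\rho_{\lambda r}*\big((\overline W-W)F/W\big)\big].
\]
Since $4B$ is quiet, $|\dv n_j|\le C\eps\lambda^{-d-1}/r$ on $2B$. The third term is at most $\lambda r|Dh|(\T)$, and $|Dh|(\T)\le C\overline Wr^{d-2}$ by \eqref{cacc} with $s=4r$. This proves \eqref{tilt}.

\emph{Step 5. Packing.}
For an integer $m\ge1$ put
\[
\tilde\omega_k=\min\big\{1,(3-\dist(\cdot,A_k)/r_k)_+\big\},\qquad\psi_j=\Big(1-\frac1m\sum_{k\ge j}\tilde\omega_k\Big)_+ .
\]
By \eqref{hardy},
\[
\int_BW\Big(\frac{1-\psi_j}{r}+|\nabla\psi_j|\Big)\le\frac C{m\eps}\int_B\Gamma\le\frac Cm\overline Wr^{d-1}.
\]
Together with \eqref{quiet}, this shows that $W\psi_j\one_E$ is within $C(\eps+1/m)\overline Wr^d$ of $\overline W\one_E$ in $L^1(B)$. By \eqref{dens}, the latter function is at distance at least $\theta_0\overline W|B|$ from the constants. Poincar\'e's inequality for $W\psi_j\one_E$ therefore gives
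\[
\theta_0\overline Wr^{d-1}\le C\int_BW\psi_j\,d\mu+C(\eps+1/m)\overline Wr^{d-1}.
\]
Fix $m=m(d)$ large and require $\eps$ to be small. Then the last term can be absorbed, and
\begin{equation}\label{pack}
\overline Wr^{d-1}\le C\int_BW\psi_j\,d\mu .
\end{equation}

\emph{Conclusion.}
Each ball of $\mathcal B_j$ lies in $\{\tilde\omega_j=1\}$, because $\omega_j>0$ at its centre. At any point, at most $m$ indices $j$ satisfy both $\tilde\omega_j=1$ and $\psi_j>0$. Summing \eqref{tilt} over all the balls and using \eqref{pack}, we bound the left side of \eqref{goal} by
$Cm(\lambda+\eps\lambda^{-d-1})\int W\,d\mu$.
Choosing first $\lambda$ and then $\eps$ small proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:div}}

We first prove the theorem on $\T$, for smooth $W>0$, with $\|W\|_{H^1}$ in place of $\|\nabla W\|$. Put $g=\dv F$. By homogeneity we may assume that $\|g\|+\|W\|_{H^1}=1$. The set
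\[
\mathcal C=\{\dv z:\ |z|\le W,\ \|\nabla z\|\le1\}
\]
is bounded, closed, convex and symmetric in $L^2$. We must show that $g\in C\,\mathcal C$. By the Hahn--Banach theorem and density, it suffices to prove that $(p,g)\le C$ for every smooth $p$ satisfying
\begin{equation}\label{polar}
|(p,k)|\le1\qquad\text{for all }k\in\mathcal C .
\end{equation}

Fix such a $p$. For $t\ge1$ define
\[
K(t)=\inf_{q\in BV\cap L^2}\Big\{\frac12\|q-p\|^2+t\int W|Dq|\Big\}<\infty .
\]
Let $-g_t$ be the projection of $p$ onto the closed convex symmetric set $\{\dv\Phi\in L^2:|\Phi|\le tW\}$. Write $g_t=\dv F_t$ with $|F_t|\le tW$, and put $q_t=p+g_t$. The variational inequality for the projection says that $q_t\in BV$ and
\[
P_t:=t\int W|Dq_t|=-(q_t,g_t).
\]
By \eqref{pair}, the functional defining $K(t)$ is at least $-(p,g_t)-\frac12\|g_t\|^2$, with equality at $q_t$. So $q_t$ is its unique minimizer, and
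\[
K(t)=\tfrac12\|g_t\|^2+P_t\le-(p,g_t).
\]
Truncation shows that $\|q_t\|_\infty\le\|p\|_\infty$, so $g_t$ is bounded. Moreover,
$(p,g)=(q_1,g)-(g_1,g)\le K(1)+\frac12$.
It therefore remains to bound $K(1)$.

\emph{The function $K$ grows sublinearly, up to an error.}
Apply Lemma \ref{lem:trans} to $tW$, $F_t$ and $q_t$. The resulting field satisfies $|z|\le tW$ and $\|\nabla z\|\le C(\|g_t\|+t)$. By \eqref{polar},
\[
\tfrac12P_t\le-(p,\dv z)-(g_t,\dv z)\le C(\|g_t\|+t)^2 .
\]
Thus $K(t)\le C(\|g_t\|^2+t^2)$. Using $q_t$ as a competitor for $K(2t)$, we get
\[
K(2t)\le2K(t)-\tfrac12\|g_t\|^2\le2\gamma K(t)+t^2
\]
for some $\gamma=\gamma(d)\in(0,1)$. Consequently, for $N=2^n$,
\begin{equation}\label{sublin}
K(N)\le\gamma^nNK(1)+C_n,\qquad K(N)\le NK(1).
\end{equation}

\emph{The bound on $K(1)$.}
Now let $z$ be given by Lemma \ref{lem:approx} for $F_1$, with $R=5n$. Since $p=q_N-g_N$,
\[
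K(1)\le-(p,g_1)=-(p,\dv z)-(q_N,\dv(F_1-z))+(g_N,g_1-\dv z).
\]
We estimate the three terms by \eqref{polar}, \eqref{pair} and the Cauchy--Schwarz inequality, and then use \eqref{sublin}:
\begin{align*}
K(1)&\le C_n\big(1+K(1)^{1/2}\big)+\frac{Cn}NK(N)+CK(N)^{1/2}\big(2^{-n}K(1)^{1/2}+n\big)\\
&\le C\big(n\gamma^n+2^{-n/2}\big)K(1)+C_n\big(1+K(1)^{1/2}\big).
\end{align*}
For a large $n=n(d)$ this gives $K(1)\le C$, which proves the periodic statement.

Finally, let $W$ and $F$ be as in the theorem. The statement is invariant under dilations, so we may assume that $\supp W\subset B(0,1/4)$. Then $\|W\|\le C\|\nabla W\|$. Apply the periodic statement to $\rho_s*F$ and $\rho_s*W+s$, and take a weak limit in $H^1(\T)$ as $s\to0$. The limit is bounded by $CW$, so it vanishes outside $B(0,1/4)$. Its extension by zero is the required field. \qed

\section{The It\^o formula on moving domains}

\subsection{Transport of divergence-free fields}

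\begin{lemma}\label{lem:move}
Let $\xi$ be a Lipschitz velocity, $t\in[0,T]$ and $v\in C^\infty_{c,\sigma}(\R^d)$. There is a divergence-free $\varphi\in W^{1,1}(0,T;L^2)$ with $\varphi(t)=v$ and
\begin{gather*}
|\varphi(s)|\le C|v\circ X_{t,s}|,\qquad\|\nabla\varphi(s)\|\le C\|\nabla v\|,\\
\|\partial_s\varphi(s)\|\le C\big(\|\xi(s)\|_\infty\|\nabla v\|+\|\nabla\xi(s)\|_\infty\|v\|\big).
\end{gather*}
The constant depends only on $d$ and $\int_0^T\|\nabla\xi\|_\infty ds$.
\end{lemma}

\begin{proof}
We describe one step, from time $s$ to time $s'$. Let $\alpha$ and $\alpha'$ be the integrals of $\|\nabla\xi\|_\infty$ and $\|\xi\|_\infty$ over the interval between these times. The map $Y=X_{s,s'}$ is bi-Lipschitz and preserves orientation. The gradients of $Y$ and $Y^{-1}$ differ from the identity by at most $C\alpha$.

Let $a\in H^1$ be divergence-free with compact support, and put $\tilde a=a\circ Y$. The Piola transform $\operatorname{adj}(\nabla Y)\tilde a$ is divergence-free, because for $\zeta\in C_c^\infty$,
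\[
\int\operatorname{adj}(\nabla Y)\tilde a\cdot\nabla\zeta=\int a\cdot\nabla(\zeta\circ Y^{-1})=0 .
\]
Hence $F=(I-\operatorname{adj}\nabla Y)\tilde a$ satisfies
\[
|F|\le C\alpha|\tilde a|,\qquad\dv F=\dv\tilde a=\operatorname{tr}\big[((\nabla a)\circ Y)(\nabla Y-I)\big].
\]
Let $z$ be given by Theorem \ref{thm:div} with $W=C\alpha|\tilde a|$. Then $a'=\tilde a-z$ is divergence-free, and
\begin{gather*}
|a'|\le(1+C\alpha)|a\circ Y|,\qquad\|\nabla a'\|\le(1+C\alpha)\|\nabla a\|,\\
\|a'-a\|\le C\alpha'\|\nabla a\|+C\alpha\|a\| .
\end{gather*}
For the last bound we used $a\circ Y-a=\int_{s'}^s(\xi\cdot\nabla a)\circ X_{\tau,s'}\,d\tau$.

Take nested partitions of $[0,T]$ containing $t$, with mesh tending to zero. Start from $v$ at time $t$, iterate this step in both directions, and interpolate linearly. The products of the factors $1+C\alpha$ are uniformly bounded. So the resulting paths are bounded in $H^1$, supported in a fixed ball, and equicontinuous in $L^2$. A subsequence converges in $C([0,T];L^2)$. The limit satisfies the first two bounds, and the integrated form of the third, at all partition points. By continuity it satisfies them at all times.
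\end{proof}

\subsection{Convergence of Riemann sums}

Given a partition $0=t_0<\dots<t_N=t$ and a function $Z$, define step functions $Z^+=Z(t_i)$ and $Z^-=Z(t_{i-1})$ on $(t_{i-1},t_i]$, except that $Z^-=0$ on the first interval.

Let $y'=f$ in $\cD$, $y(0)=y_0$, and let $U\in\cE$. We consider two cases:
\begin{itemize}
\item[(I)] $f\in L^2(0,T;H^{-1})$;
\item[(II)] $d=3$, $f\in L^2(0,T;H^{-1})+L^{q'}(0,T;L^{r'})$ and $U\in L^q(0,T;L^r)$, with $q,r$ as in Theorem \ref{thm:3d}.
\end{itemize}
Call a sequence of partitions with mesh tending to zero \emph{good} if it has the following two properties. First, each $t_i>0$ is a Lebesgue point of $y$ and $U$ in $L^2$, and $U(t_i)\in V_{t_i}$. Second, $y^\pm\to y$ in $L^2(0,t;L^2)$ and $U^\pm\to U$ in $L^2(0,t;H^1)$, and also in $L^q(0,t;L^r)$ in case (II).

Good sequences exist by Doob's shift argument. Take the partitions whose positive points are those of $t-2^{-n}\mathbb N_0$. If $Z$ belongs to a Bochner space $L^p$, $p<\infty$, and is extended by zero, Fubini's theorem gives
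\[
\int_0^T\|Z^\pm-Z\|^p_{L^p(0,t)}\,dt\le(T+1)\sup_{|h|\le2^{-n}}\|Z(\cdot+h)-Z\|_{L^p(\R)}^p\longrightarrow0 .
\]
So a subsequence is good for a.e.\ $t$. For processes, the errors tend to zero in $dt\otimes\mathbb P$-measure. Hence one deterministic subsequence is good for a.e.\ $(t,\omega)$.

\begin{lemma}\label{lem:sum}
Give $U(0)$ any fixed value in $H_0$, and put $e_i=y(t_i)-y(t_{i-1})$. Along a good sequence,
\begin{align*}
\sum_i(e_i,U(t_i))&\to\int_0^t\langle f,U\rangle\,ds\qquad\text{under {\rm(B)}},\\
\sum_i(e_i,U(t_{i-1}))&\to\int_0^t\langle f,U\rangle\,ds\qquad\text{under {\rm(F)}}.
\end{align*}
\end{lemma}

\begin{proof}
We may replace each $U(t_i)$, $i\ge1$, by an element of $C^\infty_{c,\sigma}(\cO_{t_i})$, in such a way that the sum of the $H^1$ errors tends to zero.

Assume (B). On $[t_{i-1},t_i]$ let $\varphi$ be the path of Lemma \ref{lem:move} with $\varphi(t_i)=U(t_i)$. By the pointwise bound, it is supported on the backward trajectories issuing from $\supp U(t_i)$. These form a compact subset of $\cD$. So \eqref{test} applies, and after rearranging it gives
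\begin{equation}\label{step}
(e_i,U(t_i))=\int_{t_{i-1}}^{t_i}\big[\langle f,\varphi\rangle+(y(s)-y(t_{i-1}),\partial_s\varphi)\big]ds .
\end{equation}
Inside the intervals, $\|\partial_s\varphi\|\le C(\|\xi\|_\infty\|\nabla U^+\|+\|\nabla\xi\|_\infty\|U^+\|)$. The right side is uniformly integrable along the sequence. The factor $\|y(s)-y(t_{i-1})\|$ is bounded and tends to zero in measure. Hence the sum over $i$ of the last terms in \eqref{step} tends to zero.

The same bound on $\partial_s\varphi$ shows that $\varphi-U^+\to0$ in $L^1(0,t;L^2)$. Moreover $\varphi$ is bounded in $L^2(0,t;H^1)$. In case (II) it is also bounded in $L^q(0,t;L^r)$, by the pointwise bound. Thus $\varphi\rightharpoonup U$ in these spaces, and the first limit follows.

Under (F), for $i\ge2$, use the forward path with $\varphi(t_{i-1})=U(t_{i-1})$. Then \eqref{step} holds with $U(t_{i-1})$ on the left and $y(t_i)$ on the right, and we conclude in the same way. The remaining term $(e_1,U(0))$ tends to zero. Indeed, $e_1$ is bounded in $L^2$, and $(e_1,\phi)\to0$ for every $\phi\in C^\infty_{c,\sigma}(\cO_0)$ by \eqref{test}.
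\end{proof}

\subsection{Proofs of Theorems \ref{thm:ito} and \ref{thm:3d}}

Call $G$ \emph{elementary} if it is a finite sum of terms $\gamma(t)\phi$ of the following kind: $\phi\in C^\infty_{c,\sigma}(\R^d)$, and $\gamma$ is a bounded progressively measurable $\ell^2$-valued process vanishing outside a closed interval $I$ with $I\times\supp\phi\subset\cD$. Such processes are dense among the progressively measurable $G$ with $G_k(t)\in H_t$ and $\E\int_0^T\|G\|^2dt<\infty$. Indeed, since $\cD$ is open, there are countably many pairs $(I,\phi)$ such that, for each $t$, those $\phi$ with $t\in I$ are dense in $H_t$. So a $G$ orthogonal to all elementary processes vanishes.

\begin{proof}[Proof of Theorem \ref{thm:ito}]
Put $M=\int_0^\cdot G\,d\beta$, $y=v-M$ and $U=v$. Fix $t$ for which a deterministic sequence of partitions is almost surely good. Write $v_i=v(t_i)$ and $m_i=M(t_i)-M(t_{i-1})$, so that $v_i-v_{i-1}=e_i+m_i$. Then
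\begin{align*}
\|v_i\|^2-\|v_{i-1}\|^2-2(v_{i-1},m_i)-\|m_i\|^2&=2(e_i,v_i)-\|e_i\|^2\\
&=2(e_i,v_{i-1})+\|e_i\|^2+2(e_i,m_i).
\end{align*}
In probability, $\sum_i\|m_i\|^2\to\int_0^t\|G\|^2ds$ and $\sum_i(v_{i-1},m_i)\to\int_0^t(v,G\,d\beta)$. The second limit holds because $\int_0^t\|v^--v\|^2\|G\|^2ds\to0$ almost surely.

Under (B), the first identity and Lemma \ref{lem:sum} give $D(t)=-\lim\sum_i\|e_i\|^2\le0$.

Under (F), the second identity gives
\[
D(t)=\lim\sum_i\big[\|e_i\|^2+2(e_i,m_i)\big].
\]
In particular $\sum_i\|e_i\|^2$ is bounded in probability. It remains to show that $\sum_i(e_i,m_i)\to0$ in probability. By localization, density and the Cauchy--Schwarz inequality, we may replace $m_i$ in this sum by $\phi\int_{t_{i-1}}^{t_i}\gamma\,d\beta$, with $\gamma\phi$ as above. Only intervals meeting $I$ then contribute. For these, $(e_i,\phi)=\int_{t_{i-1}}^{t_i}\langle f,\phi\rangle ds$ once the mesh is small. The sum is therefore bounded by
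\[
\max_i\Big|\int_{t_{i-1}}^{t_i}\gamma\,d\beta\Big|\int_0^T|\langle f,\phi\rangle|\,ds,
\]
which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3d}]
With Lemma \ref{lem:sum} in hand, Serrin's argument \cite{Se} applies. The inequality $\|a\|_{2r/(r-2)}\le C\|a\|^{1-3/r}\|\nabla a\|^{3/r}$ shows that $U\otimes U\in L^2(0,T;L^2)$ and $(u\cdot\nabla)u\in L^{q'}(0,T;L^{r'})$. By Theorem \ref{thm:ito}, $U$ satisfies the energy equality. Next, write
\[
(u(t),U(t))-\|u_0\|^2=\sum_i\big(u(t_i)-u(t_{i-1}),U(t_i)\big)+\sum_i\big(U(t_i)-U(t_{i-1}),u(t_{i-1})\big).
\]
Apply Lemma \ref{lem:sum} to the first sum in case (II), and to the second in case (I). With $h=u-U$ we get, for a.e.\ $t$,
\[
(u(t),U(t))=\|u_0\|^2-\int_0^t\big[2(\nabla u,\nabla U)+((h\cdot\nabla)h,U)\big]ds .
\]
Combining this with the energy relations for $u$ and $U$ gives
\[
\|h(t)\|^2+2\int_0^t\|\nabla h\|^2ds\le2\int_0^t((h\cdot\nabla)h,U)\,ds\le\int_0^t\big[\|\nabla h\|^2+C\|U\|_r^q\|h\|^2\big]ds .
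\]
By Gronwall's lemma, $h=0$.
\end{proof}

\section{Well-posedness in the energy space}

Assume (B) or (F). Call a process as in Theorem \ref{thm:ito} \emph{admissible} if $D\le0$ a.e. Under (B), every such process is admissible. Under (F), $D$ is a nonnegative quadratic form in $(v,v_0,f,G)$, and admissibility means $D=0$. In both cases, \emph{linear combinations of admissible processes are admissible}.

\subsection{The stochastic Stokes equation}

\begin{proposition}\label{prop:stokes}
Let $d\ge2$. Let $v_0,f,G$ be as in Theorem \ref{thm:ito}, with $\E\int_0^T(\|f\|_{H^{-1}}^2+\|G\|^2)dt<\infty$. Then
\[
dv=(\Delta v+f)\,dt+G\,d\beta\quad\text{in }\cD,\qquad v(0)=v_0,
\]
has exactly one admissible solution. For every stopping time $\tau\le T$,
\begin{equation}\label{lin}
\E\|v\|_{\cE_\tau}^2\le C_T\Big(\|v_0\|^2+\E\int_0^\tau\big(\|f\|_{H^{-1}}^2+\|G\|^2\big)dt\Big).
\end{equation}
If {\rm(B)} and {\rm(F)} both hold, $v$ has a version with paths in $C([0,T];L^2)$.
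\end{proposition}

\begin{proof}
\emph{Uniqueness.} The difference $h$ of two admissible solutions is admissible. Hence $\|h(t)\|^2+2\int_0^t\|\nabla h\|^2ds\le0$.

\emph{Existence.} Divide $[0,T]$ into $n$ equal closed intervals $I_i$, and consider the open sets $\cO^i=\{x:I_i\times\{x\}\subset\cD\}$. Solve the Stokes equation successively on the cylinders $I_i\times\cO^i$, by the variational theory on a fixed Gelfand triple \cite{KR}. On each cylinder, project the noise and the starting value orthogonally onto the $L^2$ closure of $C^\infty_{c,\sigma}(\cO^i)$. Projections do not increase norms, so the resulting process satisfies
\begin{equation}\label{approxen}
\|v_n(t)\|^2+2\int_0^t\|\nabla v_n\|^2ds\le\|v_0\|^2+\int_0^t\big[2\langle f,v_n\rangle+\|G\|^2\big]ds+2\int_0^t(v_n,G\,d\beta).
\end{equation}
By the Burkholder--Davis--Gundy (BDG) and Gronwall inequalities, $\E\|v_n\|_{\cE_T}^2$ is bounded.

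Fix a test field $\varphi$. For large $n$ we have $\supp\varphi(t)\subset\cO^i$ for all $i$ and all $t\in I_i$. The projections then have no effect on the weak formulation, which therefore holds for $v_n$ and $\varphi$. Let $v$ be a weak limit point of $v_n$ in $L^2(\Omega\times(0,T);H^1)$. Passing to the limit for a countable dense family of test fields shows that $v$ solves the equation. By Mazur's and Fatou's lemmas, $v\in\cE$ almost surely and $\E\|v\|_{\cE_T}^2<\infty$.

Under (B), $v$ is automatically admissible. Under (F), integrate \eqref{approxen} over $\Omega\times(0,T)$ and use weak lower semicontinuity. This gives $\E\int_0^TD\,dt\le0$, hence $D=0$. In either case $v$ satisfies \eqref{approxen}, and \eqref{lin} follows from the BDG and Gronwall inequalities.

\emph{Continuity.} First let $G=0$, and argue pathwise. Fix $t$. For $\phi\in C^\infty_{c,\sigma}(\cO_t)$, the function $(v(s),\phi)$ agrees a.e.\ near $t$ with a continuous one. Its value at $t$ has the form $(\bar v(t),\phi)$ for a unique $\bar v(t)\in H_t$, and $v$ solves the equation on $[t,T]$ with this initial value. By Theorem \ref{thm:ito}, $\|v(s)\|\to\|\bar v(t)\|$ as $s\downarrow t$ outside a null set. Also $(v(s),\bar v(t))\to\|\bar v(t)\|^2$, so $v(s)\to\bar v(t)$ in $L^2$. Reversing time gives the same limit from the left. Thus $v$ has an essential limit at every point, and hence a continuous version.

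If $G=\gamma\phi$ is elementary, choose a smooth $\zeta(t)$ equal to $1$ on $I$ with $\supp\zeta\times\supp\phi\subset\cD$. Then $v-\zeta\phi\int_0^\cdot\gamma\,d\beta$ lies in $\cE$ and solves an equation without noise, so it is continuous. Finite sums are treated likewise. The general case follows from density and \eqref{lin}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $d=2$. In terms of $v=u-b$, equation \eqref{ns} reads
\begin{equation}\label{veq}
dv=[\Delta v-\dv(u\otimes u)+f_0]\,dt+\sigma(t,u)\,d\beta\quad\text{in }\cD .
\end{equation}
We use only that $f_0\in L^2(0,T;H^{-1})$ and that $b\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ is divergence-free. Ladyzhenskaya's inequality $\|a\|_4^2\le C\|a\|\|\nabla a\|$ shows that the drift belongs to $L^2(0,T;H^{-1})$. Since $((u\cdot\nabla)v,v)=0$, admissibility is equivalent to \eqref{energy}. So it suffices to prove existence and uniqueness of admissible solutions, the moment bound, and continuity.

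\emph{Uniqueness.} Let $u,\tilde u$ be admissible solutions and put $h=u-\tilde u$. We have
\[
2|(u\otimes u-\tilde u\otimes\tilde u,\nabla h)|=2|((h\cdot\nabla)h,\tilde u)|\le\|\nabla h\|^2+C\|\tilde u\|_4^4\|h\|^2 .
\]
Put $\kappa=C\|\tilde u\|_4^4+\ell$, which is almost surely integrable in time. Since $h$ is admissible,
\[
\|h(t)\|^2\le S(t):=\int_0^t\kappa\|h\|^2ds+2\int_0^t\big(h,(\sigma(s,u)-\sigma(s,\tilde u))\,d\beta\big)\quad\text{a.e.}
\]
The process $e^{-\int_0^t\kappa\,ds}S(t)$ is therefore a continuous nonnegative local supermartingale starting from zero. It vanishes, and so does $h$.

\emph{Existence.} We use the truncation method of de Bouard and Debussche \cite{dBD}. Let $\theta(s)=\min\{1,(2-s)_+\}$. For $\delta>0$ and a stopping time $\tau$, set
\[
N_\tau(u)(t)=\one_{\{t>\tau\}}\,\theta\big(\|u\|_{L^4((\tau,t)\times\R^2)}/\delta\big)\,u(t)\otimes u(t).
\]
This map satisfies
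\[
\|N_\tau(u)-N_\tau(\tilde u)\|_{L^2((0,t)\times\R^2)}\le C\delta\|u-\tilde u\|_{L^4((0,t)\times\R^2)} .
\]
To see this, denote the two cut-offs by $\theta_u,\theta_{\tilde u}$ and assume by symmetry that $\theta_{\tilde u}$ vanishes no later than $\theta_u$. Write the difference as $(\theta_u-\theta_{\tilde u})u\otimes u+\theta_{\tilde u}(u\otimes u-\tilde u\otimes\tilde u)$ and apply H\"older's inequality.

Put $\tau_0=0$. Given $\tau_n$ and $u^n$, we solve \eqref{veq} on $[0,T]$ with $u\otimes u$ replaced by
\[
\one_{\{t\le\tau_n\}}u^n\otimes u^n+N_{\tau_n}(u),
\]
the first term being absent if $n=0$. To do so, freeze $u$ in $N_{\tau_n}$ and in $\sigma$, and apply Proposition \ref{prop:stokes}. By \eqref{lin}, the resulting map multiplies the squared distance
\[
\sup_{t\le T}e^{-\lambda\int_0^t\ell\,ds}\,\E\|v-\tilde v\|_{\cE_t}^2
\]
by at most $C(\delta^2+1/\lambda)$. For small $\delta$ and large $\lambda$, both independent of $n$, it is a contraction. Let $u^{n+1}-b$ be its fixed point, and put
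\[
\tau_{n+1}=\inf\{t\ge\tau_n:\|u^{n+1}\|_{L^4((\tau_n,t)\times\R^2)}\ge\delta\}\wedge T .
\]
By induction, \eqref{lin} and Gronwall's lemma, $u^{n+1}=u^n$ up to time $\tau_n$, and $u^{n+1}$ satisfies \eqref{veq} and \eqref{energy} up to time $\tau_{n+1}$.

Now insert the bound
\[
2|((u\cdot\nabla)v,b)|\le\tfrac12\|\nabla v\|^2+C\|b\|_4^4(1+\|v\|^2)
\]
in \eqref{energy}. The BDG and Gronwall inequalities give $\E\|u^n-b\|_{\cE_{\tau_n}}^2\le C$, uniformly in $n$. On $\{\tau_n<T\}$ we have $\int_0^{\tau_n}\|u^n\|_4^4dt=n\delta^4$. Hence $\mathbb P(\tau_n<T)\le C\delta^{-2}n^{-1/2}$, and almost surely $\tau_n=T$ for all large $n$.

The process equal to $u^n$ on $[0,\tau_n]$ is thus an admissible solution. It satisfies the moment bound by monotone convergence. If (B) and (F) both hold, it is continuous, because every $u^n$ is continuous by Proposition \ref{prop:stokes}. \qed

\section{Non-uniqueness below the Lipschitz class}

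We prove Theorem \ref{thm:sharp}. The obstacle is a Cantor set which is invisible to $H^1$ at almost every time, but large enough to carry a force at the remaining times.

\emph{The motion.} Choose a compact Lebesgue null set $E\subset(0,1)$ carrying a probability measure $m$ with $m(I)\le C|I|^{9/10}$ for all intervals $I$. A self-similar Cantor set will do. Put $L_0=0$ and, for $n\ge1$,
\[
L_n(t)=\min\Big\{4^n,\ \frac{2n}{(1-2n\dist(t,E))_+}\Big\},
\]
where division by zero gives $+\infty$. These functions are Lipschitz, with $L_{n+1}\ge L_n+2$ and $|\dot L_n|\le L_n^2$. If $t\in E$ then $L_n=2n$. If $t\notin E$ then $L_n=4^n$ for large $n$.

Let $K_t\subset[0,1]$ be the symmetric Cantor set whose $n$-th stage consists of $2^n$ intervals of length $l_n=e^{-L_n(t)}$. It has measure zero. Let $J_n(t)$ be the union of the middle gaps removed from these intervals. Each gap has length $g_n=l_n-2l_{n+1}\in[l_n/2,l_n]$. Since $s^2e^{-s}$ decreases for $s\ge2$, we have $|\dot g_n|\le C(1+L_n)^2g_n$. Therefore, for $1\le p<\infty$,
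\begin{equation}\label{series}
2^ng_n|\dot g_n/g_n|^p\le C_p2^ne^{-L_n/2}\le C_p(2/e)^n .
\end{equation}

Let $h_t$ be the increasing homeomorphism of $\R$ which is the identity outside $[0,1]$ and maps each gap of $K_0$ affinely onto the corresponding gap of $K_t$. For $x\in[0,1]$,
\[
h_t(x)=\sum_n\frac{g_n(t)}{g_n(0)}\,|J_n(0)\cap[0,x]| .
\]
By \eqref{series} we may differentiate term by term. This gives $\partial_th_t(x)=a(t,h_t(x))$, where
\[
a(t,y)=\int_{-\infty}^y\sum_n\frac{\dot g_n(t)}{g_n(t)}\one_{J_n(t)}(s)\,ds .
\]
The function $a$ vanishes outside $[0,1]$, since $\sum_n2^ng_n=1$. By \eqref{series}, $\partial_ya$ is bounded in $L^p(\R)$ uniformly in $t$, for every finite $p$. We take
\[
\xi=(a(t,x_1),0),\qquad X_t(x)=(h_t(x_1),x_2),\qquad\cO_t=\R^2\setminus(K_t\times\{0\}).
\]

\emph{For $t\notin E$, the space $V_t$ contains every divergence-free field in $H^1(\R^2)$.}
It suffices to approximate $\nabla^\perp\psi$ for $\psi\in C_c^\infty(\R^2)$. Let $n$ be large, and let $c$ run through the centres of the intervals of stage $n$. The discs $B(c,l_{n-1}/4)$ are disjoint, and $\log(l_{n-1}/(4l_n))$ is comparable to $4^n$. So there are logarithmic cut-offs $\chi_c$, supported in these discs and equal to $1$ on $B(c,l_n)$, with $|\nabla^k\chi_c|\le C4^{-n}|x-c|^{-k}$ for $k=1,2$. The function
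\[
\psi_n=\psi-\sum_c\chi_c(\psi-\psi(c))
\]
is locally constant near $K_t\times\{0\}$, and $\|\psi_n-\psi\|_{H^2}^2\le C_\psi2^n(4^{-n}+l_{n-1}^2)\to0$.

\emph{The solutions.} For $t\in E$, the set $K_t\times\{0\}$ is one fixed self-similar set $K$, of dimension $\frac12\log2>\frac13$. Its natural probability measure $\varkappa$ satisfies $\varkappa(B(x,r))\le Cr^{1/3}$. Hence $\|e^{s\Delta}\varkappa\|_\infty\le Cs^{-5/6}$. Put
\[
\Theta(t)=\int_0^te^{(t-s)\Delta}\varkappa\;m(ds).
\]
Taking Fourier transforms in space, we find
\begin{align*}
\|\Theta(t)\|^2+2\int_0^t\|\nabla\Theta\|^2ds&=\int_0^t\!\!\int_0^t\Big(\int e^{|s-s'|\Delta}\varkappa\,d\varkappa\Big)m(ds)\,m(ds')\\
&\le C\iint|s-s'|^{-5/6}\,m(ds)\,m(ds')<\infty,
\end{align*}
because $5/6<9/10$. The Leray projection $Z$ of $\Theta e_1$ therefore has finite energy. It solves the Stokes equation in the whole plane with zero initial value and force $(m\otimes\varkappa)e_1$.

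For $\lambda\in\R$, solve \eqref{veq} in $[0,1]\times\R^2$ with $b=\lambda Z$, $f_0=0$, $\sigma=0$ and $v(0)=0$. Then $u_\lambda=v+\lambda Z$ is a finite-energy solution of the Navier--Stokes equation in the plane, with force $\lambda(m\otimes\varkappa)e_1$. Since $E$ is null, the previous step gives $u_\lambda\in\cE$. The force is supported in $E\times K$, which does not meet $\cD$. So $u_\lambda$ is a weak solution of the unforced problem in $\cD$ with zero data. Finally, test the equation in the plane with a divergence-free field equal to $e_1$ near $E\times K$. This shows that $u_\lambda$ determines $\lambda$, so the solutions are distinct. \qed

\section{Appendix}

The following lemma is a quantitative variant of the approximation theorem of Bourgain and Brezis \cite[Theorem 11]{BB2}, and the construction is theirs. We include a proof because we need the $L^2$ scale in every dimension, with explicit dependence on $R$.

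\begin{lemma}\label{lem:BB}
Let $y\in H^1(\T)$ be a scalar function of mean zero, with smooth Littlewood--Paley decomposition $y=\sum_{j\ge0}y_j$, and suppose that $\|y_j\|_\infty\le1$ for all $j$. For every integer $R\ge1$ there is $z\in H^1(\T)$ with
\[
|z|\le CR,\qquad\|\partial_1(y-z)\|\le C2^{-R/5}\|\nabla y\|,\qquad\|\nabla z\|\le C_R\|\nabla y\| .
\]
\end{lemma}

\begin{proof}
Put $\delta=2^{-R/2}$ and $\Psi(x)=(1+\delta^2x_1^2+x_2^2+\dots+x_d^2)^{-d}$. Define
\[
s_j=\big(y_j^2*2^{jd}\Psi(2^j\,\cdot)\big)^{1/2},\qquad\omega_j=\frac{s_j}{1+s_j}.
\]
The function $y_j$ is reproduced by convolution with a Schwartz kernel at scale $2^{-j}$. By the Cauchy--Schwarz inequality, $|y_j|\le Cs_j$. Since also $|y_j|\le1$, we get $|y_j|\le C_0\omega_j$. The corresponding bounds for $\Psi$ give
\[
|\partial_1\omega_j|\le C\delta2^j\omega_j,\qquad|\nabla^k\omega_j|\le C2^{kj}\omega_j\quad(k=1,2).
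\]
Since $\int\Psi=C/\delta$, the numbers $c_j=2^j\|\omega_j\|$ satisfy $\sum_jc_j^2\le C\delta^{-1}\|\nabla y\|^2$.

Set $z_j=0$ for $j<0$, and
\[
z_j=(1-\omega_j)z_{j-R}+y_j,\qquad a_j=\omega_jz_{j-R}\qquad(j\ge0).
\]
By induction, $|z_j|\le C_0$. Differentiating the recursion and using Bernstein's inequality gives $|\nabla^kz_j|\le|\nabla^kz_{j-R}|+C2^{kj}$, first for $k=1$ and then for $k=2$. Thus $|\nabla^kz_j|\le C2^{kj}$, and
\[
\|\nabla^ka_j\|\le C2^{(k-1)j}c_j\quad(k=0,1,2),\qquad\|\partial_1a_j\|\le C(\delta+2^{-R})c_j .
\]
For $j\le l$, integration by parts gives $|(\partial_ia_j,\partial_ia_l)|\le C2^{j-l}c_jc_l$. Hence $\sum_ja_j$ converges in $H^1$, and its gradient has norm at most $C_R\|\nabla y\|$. For each residue class $J$ modulo $R$, the same bounds give
\[
\Big\|\partial_1\sum_{j\in J}a_j\Big\|^2\le C2^{-R}\sum_{j\in J}c_j^2 .
\]

Put $z=y-\sum_ja_j$. Summing over the $R$ classes, we obtain
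\[
\|\partial_1(y-z)\|\le CR^{1/2}2^{-R/4}\|\nabla y\|\le C2^{-R/5}\|\nabla y\| .
\]
Finally, $y_j-a_j=z_j-z_{j-R}$. The sum over each class telescopes and is bounded by $C_0$, so $|z|\le C_0R$.
\end{proof}

\end{document}
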